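\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\mk}{\mathrm{marks}}
\newcommand{\un}{\mathrm{u}}
\newcommand{\nun}{\mathrm{nu}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Av}{Av}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Invariants and perturbations of finite type singularities]{Symplectic invariants and integrable perturbations for finite type singularities of integrable systems}
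\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe all integrable perturbations of a real-analytic integrable system near a singular point, compact orbit or compact fiber of finite type. The corank and the number $n$ of degrees of freedom are arbitrary, and no symmetry is assumed. Up to exact symplectomorphisms close to the identity, the perturbations are freely parametrized by $\mu$ functions of $n$ variables, where $\mu$ is the first Betti number of the complex Milnor fiber. In particular, integrable deformations are unobstructed. We deduce a criterion for symplectic stability and an analogue, for integrable systems, of the Thom--Mather density theorem.
\end{abstract}

\maketitle

\section{Introduction}

An integrable system on a symplectic manifold $(M^{2n},\Omega)$ is a map $F=(F_1,\dots,F_n)$ whose components Poisson commute and are independent almost everywhere. Its level sets form a singular Lagrangian fibration, and the Hamiltonian fields $X_{F_i}$ generate a local $\R^n$-action. By a \emph{singularity} we mean the germ of $F$ along a set $K\subset F^{-1}(0)$ which is a point, a compact orbit or a compact connected fiber. All objects in this paper are analytic.

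Two questions drive the classification of degenerate singularities. How many symplectic invariants does a singularity have, and of what kind \cite[Problem 2.3]{BMMT}? And what happens to it under integrable perturbations? For ordinary maps, perturbations are the subject of Thom--Mather theory, which rests on the freedom to add any small map to a given one. Integrable systems have no such freedom, since they solve the nonlinear equations $\{F_i,F_j\}=0$. It is not clear a priori that a first order solution of these equations extends even to second order.

Non-degenerate orbits have no symplectic invariants \cite{Vey,MZ}, and the case of one degree of freedom is well understood \cite{Fr,CdV,G1}. Bolsinov, Guglielmi and Kudryavtseva \cite{BGK} showed that parabolic orbits and cuspidal tori do have invariants, all of which are contained in the action variables. Kudryavtseva and Martynchuk \cite{KM} found that a parabolic orbit is classified by one function of two variables, and Kudryavtseva \cite{K2} classified the universal unfoldings of $A_n$ singularities. Typical rank one orbits in two degrees of freedom were listed by Kalashnikov \cite{Ka}. Their structural stability, and that of a class of non-degenerate fibers, is proved in \cite{K1,KO}. For degenerate singularities, all these results use a reduction to one degree of freedom.

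In arbitrary corank, the closest work is that of Sevenheck, van Straten and Garay. Under a finiteness condition, the infinitesimal deformations of a singular Lagrangian variety form a finite-dimensional space \cite{SvS1}, those of an integrable system form a finitely generated module, and infinitesimal rigidity implies rigidity in analytic families \cite{G2,G3}. Garay and van Straten \cite{GvS} proved that this module is free, of rank equal to the first Betti number of the Milnor fiber, for deformations that are infinitesimally versal over a smooth base. These results do not produce deformations. Sevenheck and van Straten expected singular Lagrangian varieties to be obstructed in general \cite[Introduction of the arXiv version]{SvS1}.

We construct the deformations for integrable systems. The only assumption is that the singularity has \emph{finite type}: near $K$, the complexified fiber consists of finitely many orbits. Let $\mu$ be the first Betti number of a nearby regular complex fiber in a small neighborhood of $K$. Our main result, Theorem \ref{main}, can be summarized as follows.

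\medskip
{\it There is an analytic family of integrable systems $F_v$, $v\in(\R^\mu,0)$, with $F_0=F$, such that every small integrable perturbation $F'$ of $F$ is given near $K$, after an exact symplectic transformation close to the identity, by the implicit equation
$$
F'(x)=F_{v(F'(x))}(x)
$$
for a unique small analytic map $v$ from a neighborhood of $0\in\R^n$ to $\R^\mu$. Every such map $v$ occurs.}
\medskip

Thus integrable deformations are unobstructed (Corollary \ref{unob}). The Lagrangian fibrations close to a given one near a compact orbit or fiber are classified by exactly $\mu-n$ arbitrary functions of $n$ variables (Corollary \ref{fib}). Since $v$ can be varied freely, transversality arguments become available. We use them to characterize symplectically stable singularities (Theorem \ref{sympstab}) and to prove that structurally stable systems are dense near every finite type singularity (Theorem \ref{dense}). We do not treat $C^\infty$ systems or perturbations on the whole of $M$.

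The proof uses no normal form at points of corank two or more. Slicing the corank one orbits of the complex fiber, we map the base of the fibration to a product of deformation spaces of plane curves. The key step, Proposition \ref{key}, shows that the first cohomology of the regular fibers extends across the bifurcation diagram as a subbundle of the pulled back tangent bundle of this product. This gives a deformation outside a set of codimension three, which we then fill in. The uniqueness part develops the idea of \cite{BGK} of extending a symplectomorphism across the complex critical set.

\section{Definition of finite type singularities. Milnor tubes}

We complexify $M$, $\Omega$ and $F$ and keep the same notation. Until Section \ref{sec:main}, everything is complex, and ``orbit'' refers to the local $\C^n$-action. The critical set of $F$ is denoted by $\Sigma$. Cohomology has complex coefficients.

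\begin{defn}
The singularity has \emph{finite type} if, near $K$,
$$
\dim_\C\{x\in F^{-1}(0):\rank dF(x)\le k\}\le k,\qquad k=0,\dots,n.
$$
\end{defn}

The orbit of a point of rank $k$ has dimension $k$, so this means that the fiber has finitely many orbits near $K$. It is the finite type condition of Zung \cite{Z2} and condition P of \cite{SvS1}. It holds for non-degenerate singularities, for corank one singularities of finite Milnor number and for the generic integrable Hamiltonian Hopf point, and it is preserved under products.

Embed the real manifold analytically in a Euclidean space, let $h_i=0$ be real equations of $K$, and put $\rho(z)=|\operatorname{Im}z|^2+\sum|h_i(z)|^2$. This function is strictly plurisubharmonic and vanishes exactly on $K$. By the curve selection lemma, for small $r>0$ the hypersurface $\rho=r$ is transversal to all orbits in $F^{-1}(0)$. The same then holds over a small closed ball $\overline B\subset\C^n$ centered at $0$. We call
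$$
N=\{\rho<r\}\cap F^{-1}(B)
$$
a \emph{Milnor tube} and put $L_b=N\cap F^{-1}(b)$. The ball $B$ will be shrunk finitely many times.

By transversality, a smooth combination of the fields $X_{F_i}$ is transversal to $\rho=r$. Its flow preserves orbits. Hence a small change of $r$, or adding the boundary, changes neither the homotopy type of a fiber nor its set of orbits. For small $b$ the same applies to any decrease of $r$. The tube is Stein. A slightly larger set $\{\rho<r_1\}$ is Stein and retracts to the isotropic set $K$, so $\Omega=d\alpha$ near $\overline N$ for a real holomorphic form $\alpha$, which we fix.

\begin{lemma}\label{tube}
If $B$ is small enough, the following holds.
\begin{enumerate}
\item[(a)] $\dim(\Sigma\cap L_b)\le n-1$ for all $b$, and $\operatorname{codim}\Sigma\ge2$.
\item[(b)] The critical values lie in a hypersurface $D\subset B$. The values of points of corank $\ge2$ lie in an analytic set $D_2\subset D$ of codimension $\ge 2$ in $B$.
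\item[(c)] Suppose finitely many germs of sections of $F$ are given, and they meet every component of $L_0\setminus\Sigma$. Then they meet every regular orbit in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness we may work near a point of $\overline L_0$. Let $R_k=\{\rank dF\le k\}$. For a generic linear map $p$ to $\C^k$, the map $(F,p)$ is finite on $R_k$, with analytic image $A\subset B\times\Delta^k$, where $\Delta^k$ is a polydisc. In particular $\dim(R_k\cap L_b)\le k$. The set $\{b:\{b\}\times\Delta^k\subset A\}$ is analytic. It lies in $F(R_k)$, so its dimension is at most $k$, and it contains the values of all points of rank exactly $k$. This gives (b), and also $\dim R_k\le 2k$, whence (a).

For (c), take $k=n$ and choose $c\in\Delta^n$ over which $L_0$ is regular and unbranched. Every local irreducible component of $L_b$ maps onto $\Delta^n$, and its regular part is connected. So each regular point is joined, in its orbit, to a point over $c$. The finitely many points of $L_0$ over $c$ are joined to the sections by paths in $L_0\setminus\Sigma$, and these paths persist for small $b$.
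\end{proof}

Over $B\setminus D$ the map $F$ is a locally trivial fibration. We set
$$
\mu=\dim H^1(L_b),\qquad b\in B\setminus D.
$$

\section{Description of deformations by primitives of the action form}

We use three kinds of parameter spaces $(T,0)$. If $T=(\C^k,0)$, a \emph{family} $f_t$ of holomorphic functions depends holomorphically on $t$. If $T$ is a pointed topological space, we only require that $f_t\to f_0$ uniformly as $t\to0$. Finally, a first order family is an expression $f_0+tf_1$ with $t^2=0$. Families are always regarded as germs at $t=0$, locally in the space variables. Thus a family on an open set is defined on any given compact subset once $t$ is close to $0$. By the maximum principle, the Hartogs extension theorems hold for families, as does the identity theorem. Let $\fm$ be the sheaf on $B$ of families $a(b,t)$ with $a(b,0)=0$.

A \emph{deformation} of $F$ over $U\subset N$ is a family $F_t$ of integrable systems with $F_0=F$. An \emph{isomorphism} from $F'_t$ to $F''_t$ is a family of pairs $(\Phi_t,w_t)$ with
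$$
F''_t\circ\Phi_t=F'_t,\qquad \Phi_t^*\alpha-\alpha=dw_t,\qquad(\Phi_0,w_0)=(\id,0).
$$
A map $\Phi$ for which $\Phi^*\alpha-\alpha$ is exact is called \emph{exact symplectic}.

Near a regular point, $\alpha$ is closed on the fibers of $F_t$. So it has a fiberwise primitive $W_t$:
\begin{equation}\label{HJ}
\alpha-dW_t=\sum\theta_{i,t}\,dF_{i,t}.
\end{equation}
It is unique up to adding $a(F_t,t)$. Let $\cP(F_t)$ be the sheaf of such primitives modulo functions $a(F_t)$ with $a$ independent of $t$. It is a torsor (a principal homogeneous sheaf) under $F^{-1}\fm$ on $U\setminus\Sigma$. Any such object will be called a \emph{torsor over $U$}.

\begin{lemma}\label{dict}
Isomorphisms $F'_t\to F''_t$ over $U$ correspond bijectively to isomorphisms of torsors $\cP(F'_t)\to\cP(F''_t)$.
\end{lemma}

\begin{proof}
A pair $(\Phi,w)$ matches $W''$ with $W'=W''\circ\Phi-w$. Conversely, let $W'$ and $W''$ be matched near a regular point, with representatives chosen so that $W'_0=W''_0$. By \eqref{HJ}, $(F',\theta')$ and $(F'',\theta'')$ are canonical coordinates. Define $\Phi$ by $(F'',\theta'')\circ\Phi=(F',\theta')$ and put $w=W''\circ\Phi-W'$. This pair is unchanged if the same function $a$ is added to both primitives, so it is defined on $U\setminus\Sigma$. It extends to $U$ since $\operatorname{codim}\Sigma\ge2$.
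\end{proof}

We shall use three properties of torsors.

\emph{Transport.} The sheaf $F^{-1}\fm$ is constant along fibers. Hence sections of a torsor can be continued along paths in regular orbits. In a flow box of some of the fields $X_{F_i}$, a torsor is the pull-back of its restriction to a transversal.

\emph{Action variation.} For $b\notin D$, the holonomy along $L_b$ is a class $a(b,t)\in H^1(L_b)\otimes\fm_b$. For $\cP(F_t)$, its value on a cycle $\gamma$ is $\oint_{\gamma_t}\alpha-\oint_\gamma\alpha$, where $\gamma_t\subset F_t^{-1}(b)$ is the nearby cycle.

\emph{Substitution.} Let $F_u$, $u\in(\C^k,0)$, be a deformation, and let $u(b,t)\in\fm^k$. The implicit equation
\begin{equation}\label{subst}
F_{[u]}(x)=F_{u(F_{[u]}(x),t)}(x)
\end{equation}
defines a family of maps $F_{[u]}$. Its fiber over $b$ is the fiber of $F_{u(b,t)}$ over $b$. This fiber is Lagrangian, so $F_{[u]}$ is again a deformation. Its torsor is obtained from $\cP(F_u)$ by substituting $u=u(b,t)$ in the transition functions.

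A torsor is \emph{realizable at $x$} if near $x$ it is isomorphic to some $\cP(F_t)$. This is automatic at regular points and is preserved by substitution. The next two lemmas, in which $T=(\C^k,0)$, are proved in the Appendix.

\begin{lemma}\label{stein}
If a torsor is realizable at every point of a Stein open set, then over each relatively compact open subset it is isomorphic to some $\cP(F_t)$.
\end{lemma}

\begin{lemma}\label{fill}
A torsor that is realizable outside an analytic set of codimension $\ge3$ is realizable everywhere.
\end{lemma}

To remove automorphisms, we fix finitely many Lagrangian sections $\sigma_i:B\to N$ as in Lemma \ref{tube}(c), with primitives $w_i$ of $\alpha|_{\sigma_i}$. We call them \emph{marks}; they will be specified in Section \ref{sec:class}. A \emph{frame} of a torsor is a section along each mark. The torsor $\cP(F_t)$ has the natural frame $W_t|_{\sigma_i}=w_i$. The action variation of a framed torsor takes values in
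$$
V'_b=H^1(L_b,\mk),\qquad \nu:=\dim V'_b.
$$
Marks are labelled, and if two of them meet we use the cohomology of the mapping cone. Changing the frame by $c\in\fm^{\mk}$ changes the action variation by a coboundary. We choose signs so that this is the coboundary of $c$.

\begin{lemma}\label{framed}
Let $U\subset B$ be open. Two framed torsors over $F^{-1}(U)$ with the same action variation on $U\setminus D$ are isomorphic, by a unique isomorphism respecting the frames.
\end{lemma}

\begin{proof}
Identify the frames and continue this identification along paths in regular orbits. By Lemma \ref{tube}(c), every regular point is reached. Two paths to a point of $L_b$ combine into a path between marks, and the two continuations differ by an element of $\fm_b$. At nearby regular values this element is the difference of the action variations along the path. Hence it vanishes.
\end{proof}

\section{One degree of freedom and points of corank one}

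Let $e$ be an isolated critical point of a function $\tau$ on a smooth surface, with $\tau(e)=0$. Denote by $E_e$ the first cohomology of the local Milnor fiber. This is a local system on the punctured $\tau$-disc. Any such local system $E$ splits as $E_\un\oplus E_\nun$, where the monodromy is unipotent on $E_\un$ and has no eigenvalue $1$ on $E_\nun$.

Call a single-valued holomorphic section of $E\otimes\cO$ \emph{tame} if its flat coordinates (its periods) are $O(|\tau|^{\delta-1})$ on sectors, for some $\delta>0$. The tame sections of $E_\un$ form the Deligne lattice. It is generated by the sections $\exp(-\frac{\log\tau}{2\pi i}\log\mathsf T)\,\xi$, where $\xi\in E_\un$ and $\mathsf T$ is the monodromy. This lattice is an exact functor of $E_\un$.

We use the following classical facts.

\begin{enumerate}
\item[(F1)] The Brieskorn lattice $\Lambda_e=\Omega^2_e/d\tau\wedge d\cO_e$ is a free $\C\{\tau\}$-module of rank $\dim E_e$. The map $\eta\mapsto[\eta/d\tau]$ embeds it in the tame sections, and the image contains all tame sections of $(E_e)_\un$. See \cite{Ma}, \cite[Part III]{AGV}, \cite[Ch.~10]{He}. The tame bound also holds for integrals of $\eta/d\tau$ along paths crossing the Milnor fiber, as one sees in the charts $\tau=u^av^b$ of an embedded resolution.
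\item[(F2)] A class in $(E_e)_\un$ that vanishes on all boundary circles of the Milnor fiber is zero. A power of the geometric monodromy is a product of positive powers of Dehn twists along disjoint curves, which include all boundary circles \cite{EN}.
\item[(F3)] The group of germs of biholomorphisms at $e$ preserving $\tau$ acts on $E_e$ through a finite group \cite[\S13.2]{He}.
\end{enumerate}

We also need the versality theorem for curves in the symplectic plane \cite{CdV,G1}, in a uniform version with marked points. We prove it by an index argument in the manner of Malgrange \cite{Ma}.

Let $H(x,y)$ be a reduced Weierstrass polynomial of degree $d$ in $y$. Choose $\varepsilon$ so that, for $|x|\le2\varepsilon$, its discriminant vanishes only at $x=0$, say to order $m$. The $d$ points of a curve over $x_0=\varepsilon/2$ are its marked points.

\begin{proposition}\label{curves}
There are polynomials $e_1,\dots,e_m$ of degree $<d$ in $y$ and a ball $S\subset\C^m$ such that the curves $C_s=\{H_s=0,\ |x|<\varepsilon\}$, where $H_s=H+\sum s_ie_i$, have the following properties.
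\begin{enumerate}
\item[(a)] Let $H'$ be monic of degree $d$ in $y$, with coefficients uniformly close to those of $H$ on $|x|<2\varepsilon$. Then there are $s=s(H')$ and an embedding $\psi:C_s\to\{H'=0\}$, close to the identity and preserving marked points, such that $\psi^*(y\,dx)-y\,dx$ has a primitive vanishing at the marked points. These data depend holomorphically on $H'$, and $s(H_s)=s$.
\item[(b)] For $\zeta\in T_sS$ put $\theta_\zeta=-\sum\zeta_ie_i\,dx/\partial_yH_s$. If $\theta_\zeta$ has a holomorphic primitive on $C_s$ vanishing at the marked points, then $\zeta=0$.
\item[(c)] Where $C_s$ is smooth, the period map $\Pi(s)=[y\,dx]\in H^1(C_s,\mk)$ is locally biholomorphic, and $d\Pi(\zeta)=[\theta_\zeta]$.
\item[(d)] For $c\in\C^d$ there is a holomorphic vector field $\zeta_c$ on $S$ such that $d\Pi(\zeta_c)$ is the coboundary of $c$. It has a zero only if $c$ is constant.
\item[(e)] The periods of $y\,dx$ over the boundary circles are holomorphic on $S$. The only linear relation between their differentials at a point is that their sum vanishes.
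\end{enumerate}
Statements (a)--(c) also hold without marked points, with $m$ replaced by the Milnor number $m-d+1$. In that case the forms $e_i\,dx\wedge dy$ are a basis of the Brieskorn lattice of $H$.
\end{proposition}

\begin{proof}
Let $A$ be the Banach algebra of functions continuous on $|x|\le\varepsilon$ and holomorphic inside. Identify $A^d$ with polynomials of degree $<d$ in $y$. Let $\mathcal K$ consist of those $k\in A^d$ with $k_x\in A^d$ and $k(x_0,y)\equiv0$. Define $\delta_s:\mathcal K\to A^d$ by
$$
\delta_sk=k_x\,\partial_yH_s-k_y\,\partial_xH_s \mod H_s,
$$
so that $dk=\delta_sk\,dx/\partial_yH_s$ on $C_s$. The map $k\mapsto k_x$ is an isomorphism $\mathcal K\to A^d$, and the second term is compact. Multiplication by $\partial_yH$ is a matrix whose determinant is the discriminant, up to sign. So $\delta_0$ is Fredholm of index $-m$. It is injective since $C_0$ is connected. Choose polynomials $e_i$ spanning a complement of its image. Then for small $s$,
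\begin{equation}\label{iso}
\mathcal K\oplus\C^m\to A^d,\qquad(k,\zeta)\mapsto\delta_sk+\textstyle\sum\zeta_ie_i
\end{equation}
is an isomorphism.

(a) Take a closed bidisc $|x|\le\varepsilon$, $|Y|\le\eta$, with $\eta$ larger than the moduli of all roots of $H$. In the algebra of functions continuous on it and holomorphic inside, consider the equation
$$
H'(x+k_Y,Y)=(1+u)\,H_s(x,Y+k_x)
$$
for $k(x,Y)\in\mathcal K$, $u$ and $s$. By Weierstrass division and \eqref{iso}, its linearization at $H'=H$, $(k,u,s)=0$ is invertible. Solve it by the implicit function theorem, and let $\psi$ send $(x,Y+k_x)$ to $(x+k_Y,Y)$. Then $\psi^*(y\,dx)-y\,dx=d(Yk_Y-k)$, and both $k$ and $k_Y$ vanish at $x=x_0$.

(b) The coefficients of a primitive satisfy a linear system of ordinary differential equations that is regular near $|x|=\varepsilon$. So the primitive lies in $\mathcal K$, and \eqref{iso} applies.

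(c) The differential is injective by (b), and $\dim H^1(C_s,\mk)=m$ by the Riemann--Hurwitz formula.

(d) Let $k^c$ be the polynomial in $y$ of degree $<d$ with values $c$ at the marked points. By \eqref{iso}, $dk^c=\theta_{\zeta_c}+dk$ for unique $\zeta_c$ and $k\in\mathcal K$. If $\zeta_c(s)=0$, then $k^c-k$ is constant on the connected curve $C_s$.

(e) On the branches of $C_0$, take multiples of $dx/x$ with arbitrary residues of sum zero. By Rosenlicht's description of the dualizing sheaf, this form equals $g\,dx/\partial_yH$ with $g\in A^d$. By \eqref{iso}, it has the same periods as some $\theta_\zeta$. This proves the claim at $s=0$, and hence nearby.

Without marked points, drop the condition at $x_0$ and take $k$ modulo constants. A germ of a primitive of $\theta_\zeta$ at the origin extends to all of $C_0$, because the differential equation is singular only at $x=0$. So the forms $e_i\,dx\wedge dy$ are independent in $\Lambda/H\Lambda$, and (F1) gives the last claim.
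\end{proof}

Now let $z$ be a point of corank one and $b_0=F(z)$. After an affine change of the $F_i$, there are local coordinates $(x,y,\lambda,\varphi)\in\C^2\times\C^{n-1}\times\C^{n-1}$ in which
\begin{equation}\label{chart}
F=(H(x,y,\lambda),\lambda),\qquad\alpha=y\,dx+\lambda\,d\varphi+dw_z.
\end{equation}
By Lemma \ref{tube}(a), the function $H(x,y,0)$ has an isolated critical point. We may assume that it is a unit $c(x,y)$ times a Weierstrass polynomial. We call $Q=\{\varphi=0\}$ the \emph{slice}. For a nearby integrable system and $b$ near $b_0$, the intersection of the fiber over $b$ with $Q$ projects isomorphically to a plane curve. Proposition \ref{curves}(a) applies to this curve.

If a disc $\Delta\ni b_0$ with coordinate $\tau$ is transversal to $F$ at $z$, then $F^{-1}(\Delta)\cap Q$ is a smooth surface. So $E_z$ and $\Lambda_z$ are defined.

\begin{cor}\label{local}
Let $F_u=(H+c\sum u_ie_i,\lambda)$, where the $e_i$ come from the unmarked version of Proposition \ref{curves}. Every germ of a deformation at $z$ is isomorphic to $F_{[u]}$ for a unique $u(b,t)$, which is determined by the action variation on the local Milnor fibers. On $\Delta$, the derivatives at $u=0$ of the action variation of $F_u$ form a basis of $\Lambda_z$.
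\end{cor}

\begin{proof}
The slice curves of a deformation define a family $s(b,t)$. At regular values the local action variation is $\Pi(s(b,t))-\Pi(s(b,0))$, and it determines $s(b,t)$. If two deformations have the same $s(b,t)$, the maps $\psi''\circ(\psi')^{-1}$ identify their fiberwise primitives on $Q\setminus\Sigma$. Transport in the $\varphi$-directions and Lemma \ref{dict} give an isomorphism. For $F_u$ we have $s(b_0,u)=u$, so the equation $s(b,u)=s(b,t)$ has a unique solution $u(b,t)$. Finally, $\Lambda_z/\tau\Lambda_z$ is the space of germs $g\,dx/\partial_yH$ on the central curve modulo exact ones. It does not depend on $\Delta$, and the last claim follows.
\end{proof}

\section{Fibers with singularities of corank one}

Let $b_0\in B\setminus D_2$ and $L=\overline L_{b_0}$. The singular set of $L$ is a disjoint union of orbits $O_1,\dots,O_l$ of corank one. A small disc $\Delta\ni b_0$ is \emph{good} if it is transversal to $F$ along $L$ and $\Delta\cap D\subset\{b_0\}$. A disc in a generic direction is good, because the image of $dF$ is constant along each orbit.

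Choose $z_i\in O_i$. The spaces $E_z$, $z\in O_i$, form a local system on $O_i$. Its holonomy is induced by compositions of Hamiltonian flows fixing $z_i$. By (F3) it is a finite group $G_i$, and it preserves $\Lambda_{z_i}$. Put
$$
E=\bigoplus E_{z_i}^{G_i},\qquad\Lambda=\bigoplus\Lambda_{z_i}^{G_i}.
$$
For $\tau\in\Delta\setminus\{b_0\}$, the Leray spectral sequence of the specialization map $\overline L_\tau\to L$ gives an exact sequence
\begin{equation}\label{leray}
0\to H^1(L,\mk)\to V'_\tau\xrightarrow{\ \res\ }E\xrightarrow{\ \partial\ }H^2(L)\to H^2(L_\tau).
\end{equation}
It commutes with the monodromy around $b_0$, which acts trivially on the cohomology of $L$.

\begin{proposition}\label{semilocal}
Over a neighborhood of $L$ there is an everywhere realizable framed torsor with parameter $v\in(\C^\nu,0)$ and the following property. Let $\xi_v(\tau)\in V'_\tau$ be the derivative of its action variation at $0$ in the direction $v$. If $\res\xi_v\in\tau\Lambda$ and the periods of $\xi_v$ tend to zero as $\tau\to0$, then $v=0$.
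\end{proposition}

\begin{proof}
Take the family of Corollary \ref{local} at $z_i$. Transport along a loop in $O_i$ changes it by a substitution, which is determined by the action of the loop on $E_{z_i}$. Thus $G_i$ acts on the germ of the $(b,u)$-space, preserving $b$ and the section $u=0$. Linearize this action by averaging, keeping $b$ fixed, and restrict the family to the fixed subspace. We obtain a family whose isomorphism class is invariant under transport. The derivatives of its action variation form a basis of $\Lambda_{z_i}^{G_i}$.

Let $u\in\C^{\dim E}$ now collect the parameters of all these families, and let $a^{\mathrm{loc}}(b,u)\in E$ be their action variations. By transport, we have prescribed an isomorphism class of germs of torsors at every point of $L$; at regular points there is only one class. The local Milnor fibers are connected, so the automorphism group of each germ is $\fm_{b_0}$. Choose representatives on a fine cover of $L$ and isomorphisms on the overlaps. The triple overlaps give a class
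$$
\ob(b,u)\in H^2(L,\fm_{b_0})=H^2(L)\otimes\fm_{b_0}.
$$
It vanishes if and only if the representatives can be glued, and it is compatible with substitution.

Restrict this \v Cech description to a nearby regular fiber $L_b$. There all local torsors are locally trivial, so the image of $\ob(b,u)$ in $H^2(L_b)$ is zero. The kernel of $H^2(L)\to H^2(L_b)$ is independent of $b$, so $\ob$ takes values in $\im\partial$. For $b=\tau\in\Delta$, the same construction is the \v Cech definition of the transgression $\partial$. Hence
$$
\ob(\tau,u)=\pm\,\partial\,a^{\mathrm{loc}}(\tau,u).
$$
Since $\partial$ is invariant under monodromy, it maps $E_\un$ onto $\im\partial$. By (F1), $\Lambda$ contains the tame sections of $E_\un$, so $\partial\Lambda$ contains all constant sections of $\im\partial$. The derivatives of $a^{\mathrm{loc}}$ at $u=0$ generate $\Lambda$. Therefore the derivative of $\ob$ with respect to $u$ at $(b_0,0)$ is onto $\im\partial$.

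By the implicit function theorem, the equation $\ob=0$ has a solution $u=u(b,u')$, where $u'\in\C^{\dim\ker\partial}$, $u(b,0)=0$ and $\partial u/\partial u'$ is injective. Make this substitution, glue, and choose any frame. Then twist the framed torsor by a variable class $u''\in H^1(L,\mk)$. This does not affect realizability. By \eqref{leray}, $v=(u',u'')$ has $\nu$ components.

If $\res\xi_v\in\tau\Lambda$, then $u'=0$. In that case $\xi_v$ is the flat section $u''$, and its periods tend to zero only if $u''=0$.
\end{proof}

\section{Arbitrary corank: the classifying map}\label{sec:class}

To glue the families of Proposition \ref{semilocal}, we need parameters that make sense on the whole of $B$.

Choose a point $z_j$ on each corank one orbit of $L_0$, with a chart \eqref{chart}, a slice $Q_j$ and a marked family $S_j$ from Proposition \ref{curves}. As marks we take the Lagrangian sections $\{\varphi=0,\ x=x_0\}$ through the marked points, with the primitives $w_{z_j}$. Add further marks so that each component of $L_0\setminus\Sigma$ contains one. Choose finitely many paths between marks, called \emph{edges}, that generate $H_1(L_0\setminus\Sigma,\mk)$. They persist in nearby fibers. Repetitions are harmless, so together with each choice we also make the complex conjugate one. Put
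$$
S=\prod S_j\times\C^{\mathrm{edges}},\qquad
V_s=\bigoplus H^1(C_{s_j},\mk)\oplus\C^{\mathrm{edges}}.
$$
Where all the curves are smooth, the period map $\Pi$, taken to be the identity on $\C^{\mathrm{edges}}$, identifies $T_sS$ with $V_s$.

For an integrable system $F'$ close to $F$, define the \emph{classifying map} $b\mapsto\kappa_{F'}(b)\in S$ as follows. Its $S_j$-component is obtained by applying Proposition \ref{curves}(a) to the curve $(F')^{-1}(b)\cap Q_j$. Its component for an edge from $\sigma_i$ to $\sigma_{i'}$ is
$$
\textstyle\int\alpha+w_i(\text{start})-w_{i'}(\text{end}),
$$
computed along the nearby path in $(F')^{-1}(b)$. The point $\kappa_{F'}(b)$ depends only on a compact part of the fiber, and it is holomorphic in $b$, also on the bifurcation diagram. Write $\kappa=\kappa_F$.

For $c\in\C^{\mk}$, Proposition \ref{curves}(d) and translations in $\C^{\mathrm{edges}}$ give a vector field $\zeta_c$ on $S$ such that $d\Pi(\zeta_c)$ is the coboundary of $c$. These fields are constant in period coordinates, so they commute.

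\begin{lemma}\label{inj}
For $b\notin D$, restriction to the slices and edges is an injective map $V'_b\to V_{\kappa(b)}$.
\end{lemma}

\begin{proof}
The map is flat, so we may take $b$ small on a disc through $0$ not contained in $D$. Let $\Psi$ be the complex of nearby cycles on $L_0$, so that $H^*(L_b)=H^*(L_0,\Psi)$. The complex $\Psi[n]$ is perverse \cite[\S5.2]{Di}. The set $Z\subset L_0$ of points of corank $\ge2$ has dimension $\le n-2$. The cosupport condition therefore gives $H^i_Z(\Psi)=0$ for $i<2$ (compare \cite{SvS2}). So $V'_b$ embeds in $H^1(L_0\setminus Z,\mk;\Psi)$.

On $L_0\setminus Z$ we have $\mathcal H^0\Psi=\C$, and $\mathcal H^1\Psi$ is a local system on each corank one orbit. A class vanishing on the slices has zero image in these local systems. Hence it comes from $H^1(L_0\setminus Z,\mk)$. Any crossing of a corank one orbit by a path can be slid along the orbit to the chosen point $z_j$. So $H_1(L_0\setminus Z,\mk)$ is generated by the edges and by paths in the slices, and the lemma follows.
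\end{proof}

From now on we regard $V'$ as a local subsystem of $V=\kappa^*V$ on $B\setminus D$.

\begin{lemma}\label{kappa}
Let $U\subset B$ be a ball, and consider a framed torsor over $F^{-1}(U)$ with action variation $a$. Assume that it is $\cP(F_t)$ with some frame, or that it is everywhere realizable and $T=(\C^k,0)$. Then there is a unique family $\kappa_t:U\to S$ with $\kappa_0=\kappa$ and
\begin{equation}\label{period}
\Pi(\kappa_t(b))-\Pi(\kappa(b))=a(b,t),\qquad b\in U\setminus D.
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness follows from Proposition \ref{curves}(c), so existence is a local question on $U$. By Lemma \ref{stein}, we may assume that the torsor is $\cP(F_t)$ near a large compact part of a fiber. For the natural frame, $\kappa_{F_t}$ satisfies \eqref{period} by Proposition \ref{curves}(a). If the frame is changed by $c(b,t)$, apply the time one flow of $\zeta_{c(b,t)}$.
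\end{proof}

Let $\cT=\kappa^*TS$. This is a vector bundle on all of $B$, and on $B\setminus D$ it equals $V\otimes\cO$. A local subsystem with regular singularities always extends to a coherent subsheaf of $\cT$. A priori, that subsheaf may fail to be a subbundle in codimension two, which is where the points of higher corank lie. We show that for $V'$ this does not happen.

\begin{proposition}\label{key}
$V'\otimes\cO$ extends to a holomorphic subbundle $\cT'\subset\cT$ over $B$.
\end{proposition}

\begin{proof}
Let $V_0\subset V$ consist of the classes that vanish on the edges and on all closed cycles of the curves. Let $V_1\supset V_0$ consist of the classes that vanish on the edges and on the boundary circles. The local systems $V_0$ and $V/V_1$ are constant. By Proposition \ref{curves}(d),(e), $V_0$ and $V_1$ extend to subbundles $\cT_0\subset\cT_1\subset\cT$, with $\cT_0=V_0\otimes\cO$ and $\cT/\cT_1=(V/V_1)\otimes\cO$. The quotient $V_1/V_0$ is the first cohomology of the closed surfaces obtained by capping off the curves. It carries the non-degenerate intersection form $\langle\,,\rangle$. Let $P$ be the image of $V'\cap V_1$ in $V_1/V_0$.

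\smallskip
\emph{Step 1: the bundle $\cT$ on a good disc.} Let $\Delta$ be a good disc through $b_0\in D\setminus D_2$. Let $e$ run over the singular points of the slice curves over $b_0$. We claim that a section $\xi$ on the punctured disc extends to a section of $\cT$ if and only if it is tame and its restriction to each $E_e$ lies in $\Lambda_e$.

The total spaces of the curves over $\Delta$ are smooth. So for a section $\zeta$ of $\cT$ we have $\theta_\zeta=\eta/d\tau$ with $\eta$ holomorphic, and necessity follows from (F1). Conversely, a tame $\xi$ is a meromorphic section of $\cT$, because the period matrix of $\cT$ and its inverse have moderate growth. Suppose $\xi$ has a pole of order $k\ge1$, and put $\zeta=\tau^k\xi$. The restrictions of $\zeta$ lie in $\tau\Lambda_e$. Thus $\theta_\zeta=dh_e+\tau\,\eta_e/d\tau$ near $e$, with $h_e$ and $\eta_e$ holomorphic. It follows that $\theta_{\zeta(0)}$ is locally exact on the central curves, and that its relative periods are limits of periods of $\zeta$. These limits vanish since $\xi$ is tame, and so do the edge components of $\zeta(0)$. Proposition \ref{curves}(b) gives $\zeta(0)=0$, a contradiction.

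The analogue of \eqref{leray} for the curves gives $V_\nun=\bigoplus_e(E_e)_\nun$. By the claim and (F1), the germs of sections of $\cT|_\Delta$ at $b_0$ form the module
\begin{equation}\label{split}
\{\text{tame sections of }V_\un\}\ \oplus\ \bigoplus_e(\Lambda_e)_\nun.
\end{equation}

By \eqref{leray}, $V'_\nun=E_\nun$. So $V'_\nun\subset V_\nun$ consists of the collections $(\xi_e)$ that are invariant under transport along the orbits $O_i$. By (F3), there are only finitely many transport maps between the spaces $E_e$. Averaging over them gives a projector $\Av$ of $V_\nun$ onto $V'_\nun$. Transport preserves intersection forms and Brieskorn lattices. Hence $\Av$ is self-adjoint and preserves $\bigoplus_e(\Lambda_e)_\nun$. In particular, the intersection form is non-degenerate on $P_\nun=V'_\nun$.

\smallskip
\emph{Step 2: $V_1/V_0=P\oplus P^\perp$.} The local system $R=P\cap P^\perp$ is isotropic and defined over $\R$. On a good disc we have $R_\nun=0$ by Step 1. Let $\xi\in R$ be real, and let $\mathsf T^k$ be a power of the monodromy as in (F2). Since $\mathsf T^k\xi\in R$, the Picard--Lefschetz formula gives
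$$
0=\langle\xi,\mathsf T^k\xi\rangle=\pm\sum_\gamma m_\gamma\,\xi(\gamma)^2,\qquad m_\gamma>0,
$$
where $\gamma$ runs over the twisting curves. So $\xi$ vanishes on the boundary circles of all local Milnor fibers. Its restriction to $E_e$ lies in $(E_e)_\un$, and is therefore zero by (F2). By flatness, $R$ restricts to zero on these local Milnor fibers for all regular values near $b_0$.

Fix $j$ and use the chart \eqref{chart} at $z_j$. For a generic small $\lambda$, the line on which this $\lambda$ is fixed avoids $D_2$ and is not contained in $D$. The function $H(\cdot,\cdot,\lambda)$ is a small perturbation of an isolated singularity. So the first homology of its regular fiber is generated by the local Milnor fibers of its critical points, transported along this line \cite[Part I]{AGV}. Every element of $R$ thus vanishes on the $j$-th surface. As $j$ is arbitrary, $R=0$.

\smallskip
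\emph{Step 3: conclusion.} The image of $V'$ in $V/V_1$ is a constant subspace. Hence $V'+V_1$ extends to a subbundle $\mathcal A\subset\cT$. By Step 2,
$$
(V'+V_1)/V_0=(V'+V_0)/V_0\ \oplus\ P^\perp.
$$
Let $q$ be the projection onto $P^\perp$. It is a flat endomorphism of $\mathcal A/\cT_0$ over $B\setminus D$. On a good disc, the sections of $\mathcal A/\cT_0$ have a description like \eqref{split}, with the same second summand. The map $q$ preserves the first summand because it is flat. On the second it equals $1-\Av$. So $q$ is holomorphic on every good disc.

A neighborhood of a smooth point of $D\setminus D_2$ is swept out by parallel good discs transversal to $D$. The negative Laurent coefficients of $q$ along them vanish, so $q$ extends there. By the Hartogs theorem it extends to $B$. An idempotent has constant rank. Hence $V'+V_0$ extends to a subbundle $\mathcal A'$, the preimage of $\ker q$.

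Finally, choose a complement $V_0''$ of the constant subspace $V'\cap V_0$ in $V_0$. Then $V'+V_0=V'\oplus V_0''$. The projection onto $V_0''$ is flat, and it kills the second summand of \eqref{split}. As before, it extends to a holomorphic idempotent of $\mathcal A'$. Its kernel is $\cT'$.
\end{proof}

By Proposition \ref{curves}(d) and Lemma \ref{inj}, the field $\zeta_c$ vanishes at $\kappa(0)$ only if the coboundary of $c$ is zero in $V'$, and then it vanishes identically. So these fields generate a locally free action of $\C^{\nu-\mu}$ on $S$. Along $\kappa$ they are sections of $\cT'$. Straighten this action and apply Proposition \ref{key}. After shrinking $S$ and $B$, we get a map
$$
\pi=(\pi_1,\pi_2):S\to\C^{\nu-\mu}\times\C^\mu
$$
such that the action translates $\pi_1$ and preserves $\pi_2$, and $d\pi:\cT'_b\to\C^\nu$ is an isomorphism for \emph{every} $b\in B$. Our choices are symmetric under conjugation, so $\pi$ can be taken real. From \eqref{period} and the inverse function theorem we obtain the following.

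\begin{cor}\label{det}
In Lemma \ref{kappa}, the family $\pi\circ\kappa_t$ determines the action variation. The family $\pi_2\circ\kappa_t$ does not depend on the frame, and $\pi_1\circ\kappa_t$ can be changed arbitrarily by a change of frame. \hfill$\square$
\end{cor}

\section{Symplectic invariants and the universal perturbation}\label{sec:main}

For an integrable system $F'$ close to $F$, put
$$
\cJ_{F'}=\pi_2\circ\kappa_{F'}.
$$
This is a holomorphic map to $\C^\mu$, and it is real if $F'$ is real. It depends continuously on $F'$, and its value at $b$ depends only on the fiber of $F'$ over $b$.

Let $\mathcal I(N)$ be the set of bounded real holomorphic integrable systems on $N$, with the uniform topology. Below, $N'\Subset N$ is a slightly smaller tube, and $B'$ is a ball with $F(N')\Subset B'\Subset B$. For $F'\in\mathcal I(N)$ close to $F$, the map $\cJ_{F'}$ is defined on $B'$.

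\begin{thm}\label{main}
A singularity of finite type has arbitrarily small Milnor tubes $N$ with the following properties.
\begin{enumerate}
\item[(i)] Near $\overline N$ there is an analytic family of integrable systems $F_v$, $v\in(\R^\mu,0)$, with $F_0=F$ and $\cJ_{F_v}=\cJ_F+v$. For every small real holomorphic map $v:B'\to\C^\mu$, equation \eqref{subst} defines an integrable system $F_{[v]}$ near $\overline{N'}$, and $\cJ_{F_{[v]}}=\cJ_F+v$.
\item[(ii)] Let $F',F''\in\mathcal I(N)$ be close to $F$. Then $\cJ_{F'}=\cJ_{F''}$ if and only if $F''\circ\Phi=F'$ for a real exact symplectic embedding $\Phi:N'\to N$ close to the identity.
\item[(iii)] Every $F'\in\mathcal I(N)$ close to $F$ satisfies $F'\circ\Phi=F_{[v]}$ with such a $\Phi$ and a unique small $v$, namely $v=\cJ_{F'}-\cJ_F$. One can choose $\Phi$ so that $\Phi\to\id$ as $F'\to F$, and so that it is analytic in analytic families through $F$.
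\end{enumerate}
The same holds without the reality conditions.
\end{thm}

\begin{proof}
(i) Let $b_0\in B\setminus D_2$. Take the framed torsor of Proposition \ref{semilocal} and its family $\kappa_v$, $v\in\C^\nu$, from Lemma \ref{kappa}. By \eqref{period}, the derivative of $\kappa_v$ at $v=0$ takes values in $\cT'$, and on a good disc it is $\xi_v$. We claim that it is injective at $b_0$.

Suppose that $\xi_v=\tau\xi$ for a section $\xi$ of $\cT'|_\Delta$. Then $\xi$ is tame, so the periods of $\xi_v$ tend to zero. Let us check that $\res\xi\in\Lambda$. For the unipotent component this follows from (F1). For the other component it follows from \eqref{split} when $O_i$ meets a slice curve. When $O_i$ meets none, $(E_{z_i}^{G_i})_\nun=0$, because $V'_\nun=E_\nun$ embeds in $V_\nun$. Thus $\res\xi_v\in\tau\Lambda$, and $v=0$ by Proposition \ref{semilocal}.

It follows that $v\mapsto\pi(\kappa_v(b))$ is locally invertible for $b$ near $b_0$. After a substitution we may assume that
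\begin{equation}\label{norm}
\pi\circ\kappa_v=\pi\circ\kappa+v.
\end{equation}
Do this for every $b_0\notin D_2$. By Corollary \ref{det}, the resulting framed torsors have the same action variation on overlaps. By Lemma \ref{framed} they are uniquely isomorphic there. So they glue to an everywhere realizable framed torsor $\cP$ over $F^{-1}(B\setminus D_2)$.

Let $x$ be a regular point over $D_2$. By Lemma \ref{tube}(c), transport of the frame gives a section of $\cP$ on a neighborhood of $x$ with $F^{-1}(D_2)$ removed. Two such sections differ by a section of $\fm$ defined off $D_2$, which extends across $D_2$. Hence $\cP$ extends to a torsor over $N$. It is realizable outside $\Sigma\cap F^{-1}(D_2)$. By Lemma \ref{tube}, this set has dimension at most $(n-1)+(n-2)=2n-3$. By Lemma \ref{fill}, $\cP$ is realizable everywhere. By Lemma \ref{stein}, $\cP\cong\cP(F_v)$ near the closure of a slightly smaller tube, which we rename $N$.

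Condition \eqref{norm} is real. So Lemma \ref{framed} gives a canonical real structure on $\cP$, and $F_v$ can be chosen real (see the proof of Lemma \ref{stein}). Restricting to $v\in0\times\C^\mu$, we obtain $\cJ_{F_v}=\cJ_F+v$. The formula for $F_{[v]}$ follows, since its fiber over $b$ is a fiber of $F_{v(b)}$.

(ii), (iii) Consider two deformations over a tube, with any parameter space $T$, whose maps $\cJ$ coincide. By Corollary \ref{det}, their action variations agree after a change of one of the natural frames. By Lemmas \ref{framed} and \ref{dict}, the deformations are isomorphic. If they are real, the change of frame can be taken real, and the isomorphism is then real by uniqueness.

For (ii), take for $T$ the space of pairs $(F',F'')$ with $\cJ_{F'}=\cJ_{F''}$, pointed at $(F,F)$. For (iii), take $T=\mathcal I(N)$, or the parameter space of an analytic family, and compare $F'$ with $F_{[v]}$ for $v=\cJ_{F'}-\cJ_F$. For $t$ close to the base point, the isomorphism is defined on the compact set $\overline{N'}$.

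Conversely, let $F''\circ\Phi=F'$, where $\Phi$ is exact symplectic and close to the identity on any fixed neighborhood of $K$. Fix a regular value $b$ so small that $H_1(L_b)$ is generated by cycles in this neighborhood. The actions of $F'$ and $F''$ agree on these cycles. So $\Pi(\kappa_{F'}(b))-\Pi(\kappa_{F''}(b))$ is a small coboundary, and $\cJ_{F'}(b)=\cJ_{F''}(b)$. This holds for an open set of $b$, hence on $B'$. The same argument gives the uniqueness of $v$.
\end{proof}

\begin{cor}\label{unob}
Let $g=(g_1,\dots,g_n)$ be holomorphic on $N$ and satisfy $\{F_i,g_j\}+\{g_i,F_j\}=0$. Then on $N'$
$$
g=\sum_{i=1}^\mu v_i(F)\,\frac{\partial F_v}{\partial v_i}\Big|_{v=0}+\{F,h\}
$$
for a function $h$ and unique functions $v_i$. Consequently, $g$ is tangent on $N'$ to an analytic family of integrable systems. If $K$ is a point, the module of germs of infinitesimal integrable deformations modulo Hamiltonian ones is free of rank $\mu$ over $\C\{b\}$.
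\end{cor}

\begin{proof}
Apply the proof of (iii) to the first order family $F+tg$. For the analytic family, compose $F_{[tv]}$ with the Hamiltonian flow of $\pm h$. The module of germs is finitely generated \cite{G2}. Choose $N$ so that its generators are defined on $N$. Then the $\mu$ derivatives of $F_v$ generate it. They are independent, since their periods are independent at regular values.
\end{proof}

We now pass from momentum maps to fibrations. If $\phi$ is a transformation of the base close to the identity, then $\cJ_{\phi\circ F'}=\cJ_{F'}\circ\phi^{-1}$. So, on slightly smaller domains,
\begin{equation}\label{LR}
F''\circ\Phi=\phi\circ F'\ \text{ for some }\Phi\text{ as above}\quad\Longleftrightarrow\quad\cJ_{F''}\circ\phi=\cJ_{F'}.
\end{equation}

\begin{cor}\label{fib}
Let $K$ be a compact orbit (possibly an equilibrium) or a compact fiber of finite type. Then $\cJ_F$ is an immersion at $0$. Up to fiberwise exact symplectomorphisms close to the identity, a nearby Lagrangian fibration is classified by the image of $\cJ_{F'}$. This is an arbitrary $n$-dimensional analytic submanifold of $\R^\mu$ close to the image of $\cJ_F$. In other words, the invariants are $\mu-n$ arbitrary functions of $n$ variables.
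\end{cor}

\begin{proof}
In view of Theorem \ref{main} and \eqref{LR}, only the first claim needs proof. Apply Corollary \ref{unob} to a constant vector $g\in\R^n$. Then $v=-d\cJ_F(g)$. If $v(0)=0$, then $g_i=\{F_i,h\}$ on $L_0$, with $h$ real. The set $K$ is compact and invariant. At a maximum of $h|_K$ all these brackets vanish, so $g=0$.
\end{proof}

\begin{rem}
Near a compact orbit of corank one there is a locally free Hamiltonian action of an $(n-1)$-torus \cite{Z1}. If $G$ is its finite stabilizer, then $\mu=n-1+\dim E_z^G$, and there are $\dim E_z^G-1$ functional invariants. We recover the count of one function for a parabolic orbit \cite{KM} and of $n-1$ functions for an unfolded $A_n$ orbit \cite{K2}. The formula also applies to the resonant orbits of Kalashnikov \cite[Problem 2.4]{BMMT}.

For an example of corank two, take the Hopf point
$$
F=\bigl(p_1^2+p_2^2+(q_1^2+q_2^2)^2,\ q_1p_2-q_2p_1\bigr).
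$$
Its Milnor fiber is homotopy equivalent to a circle bundle over a punctured torus. So $\mu=3$, and there is one invariant function of two variables.
\end{rem}

\begin{rem}
We have kept $\Omega$ fixed. By Moser's argument, the results also cover perturbations of $\Omega$ that are exact near $K$. If $K$ is a point, this is no restriction.
\end{rem}

\section{Symplectic and structural stability}

Call the singularity \emph{symplectically stable} if, for arbitrarily small $N$, every $F'\in\mathcal I(N)$ close to $F$ satisfies $F'\circ\Phi=\phi\circ F$ on a neighborhood of $K$ independent of $F'$. Here $\Phi$ is exact symplectic, $\phi$ is analytic, and both tend to the identity as $F'\to F$.

\begin{thm}\label{sympstab}
A finite type singularity is symplectically stable if and only if $d\cJ_F(0)$ has rank $\mu$. In particular, a stable singularity has $\mu\le n$, and a compact orbit or fiber is stable if and only if $\mu=n$.
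\end{thm}

\begin{proof}
If $\cJ_F$ is a submersion, we can solve $\cJ_{F'}\circ\phi=\cJ_F$ near $0$ and apply \eqref{LR} over a smaller ball. Conversely, apply stability to $F_v$. We get $\cJ_F\circ\phi_v+v=\cJ_F$ near $0$. If $0$ were a critical point of $\cJ_F$, then $\cJ_F(0)-v$ would be a critical value for all small $v$, contrary to Sard's theorem. The last claim follows from Corollary \ref{fib}.
\end{proof}

Symplectic stability is therefore exceptional, and we turn to topological stability. Fix a sufficiently small real neighborhood $U_0\Subset N'$ of $K$. Call $F'\in\mathcal I(N)$ \emph{structurally stable} if, for every $F''\in\mathcal I(N)$ close enough to $F'$, there are compact real sets $C',C''\supset U_0$ and homeomorphisms $\Theta:C'\to C''$ and $\phi:F'(C')\to F''(C'')$ with $F''\circ\Theta=\phi\circ F'$ (compare \cite{K1}).

Let $B^+\Supset B$ be a slightly larger ball. Let $\mathcal V$ be a small neighborhood of zero in the Banach space of bounded real holomorphic maps $B^+\to\C^\mu$. Then $F_{[v]}\in\mathcal I(N)$ for $v\in\mathcal V$.

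\begin{thm}\label{dense}
The system $F_{[v]}$ is structurally stable for all $v$ in an open dense subset of $\mathcal V$, which contains almost all small constants. In particular, near a singularity of finite type, $F$ is a limit of structurally stable integrable systems.
\end{thm}

\begin{proof}
We follow the scheme of \cite{GWPL}. On the real points of a slightly larger tube, consider the map
$$
f(x,v)=(F_v(x),v),\qquad v\in\R^\mu\text{ small}.
$$
Choose subanalytic Whitney stratifications of the source and the target such that $f$ maps strata submersively to strata and $\rank dF_v$ is constant on each source stratum \cite[I.1.7]{GM}. The usual construction is by descending induction on dimension. At each step it removes from the source only singular and frontier points, points where a rank drops or the Whitney conditions fail, and preimages of subsets of the target. All these sets are invariant under the local Hamiltonian flows of the components of $F_v$. So we may take the strata to be invariant.

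Consider a stratum on which the rank is $k$. A fiber of $f$ in this stratum has dimension at least $k$ by invariance. It has dimension at most $k$, because the finite type inequalities persist under perturbation. Its tangent spaces are therefore spanned by the Hamiltonian fields $X_1,\dots,X_n$ of $F_v$. These fields are continuous, so Thom's condition $a_f$ holds.

Now restrict $f$ to $\rho\le r'$, with $r'$ slightly smaller than the radius of $N'$. The boundary is transversal to all real orbits, since $\rho$ is invariant under conjugation. So the Whitney and submersion conditions persist. Where $X_1\rho\ne0$, say, the fibers of the boundary strata are spanned by the continuous fields $X_i-(X_i\rho/X_1\rho)X_1$. Hence $a_f$ persists too. We have obtained a proper Thom map.

Fix a small closed real ball $B_1$ about $0$. Consider the $v\in\mathcal V$ whose graph is transversal to the strata of the target at all points over $B_1$. This condition is open by Whitney's condition (a). By Sard's theorem it holds for $v+c$, for any $v$ and almost all small constants $c$. So it is also dense.

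Let $v$ be transversal, and let $F''$ be close to $F_{[v]}$. By Theorem \ref{main}, $F''\circ\Phi=F_{[v'']}$ with $v''=\cJ_{F''}-\cJ_F$. By continuity of $\cJ$, the map $v''$ is $C^1$-close to $v$ on $B_1$. Choose a slightly smaller closed ball $B_2$ whose boundary is transversal to the stratification induced by the graph of $v$. Pull $f$ back by
$$
(b,t)\mapsto\bigl(b,(1-t)v(b)+tv''(b)\bigr),\qquad(b,t)\in B_2\times[0,1].
$$
The result is a proper Thom map, and the strata of its base submerse onto $[0,1]$. By Thom's second isotopy lemma \cite[Ch.~II]{GWPL}, its restrictions to $t=0$ and $t=1$ are topologically equivalent. These restrictions are $F_{[v]}$ and $F_{[v'']}$, on the parts of $\{\rho\le r'\}$ lying over $B_2$. Composing with $\Phi$ completes the proof.
\end{proof}

\section{Appendix}

Here we prove the two realization lemmas. In both, $T=(\C^k,0)$.

\begin{proof}[Proof of Lemma \ref{stein}]
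Let $X'$ be the given subset. Choose a Stein open set $X''\Supset X'$ that is still relatively compact. Cover $\overline{X''}$ by finitely many open sets $U_a$ on which the torsor is realized by deformations $F_{a,t}$. By Lemma \ref{dict}, they are related by a cocycle $(\Phi_{ab},w_{ab})$. After a slight shrinking, the maps $\Phi_{ab}$ glue the sets $U_a\times T$ into a complex manifold $\mathcal X\to T$ with central fiber $X''$. By Siu's theorem on Stein neighborhoods \cite{Siu}, we may assume that $\mathcal X$ is Stein.

Regard a pair $(\Phi,w)$ as the transformation $(x,z)\mapsto(\Phi(x),z+w(x))$, which preserves the contact form $dz-\alpha$. Infinitesimal transformations of this kind correspond bijectively to functions of $x$, by evaluating the contact form. Each chart provides a lift of $\partial/\partial t_i$, and the differences of these lifts form a cocycle with values in $\cO_{\mathcal X}$. By Cartan's Theorem B it is a coboundary. So the lifts can be corrected to a global one. Integrate these lifts successively for $i=1,\dots,k$, starting from $X'$. This trivializes the cocycle over $X'$, and the $F_{a,t}$ become a single deformation $F_t$.

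If the torsor has a real structure, it induces one on $\mathcal X$ and on the contact data, by Lemma \ref{dict}. Averaging each lift with its conjugate then makes $F_t$ real.
\end{proof}

The second lemma is an analytic counterpart of Schlessinger's use of depth three in \cite{Sch}.

\begin{proof}[Proof of Lemma \ref{fill}]
Let $A$ be the exceptional set. By induction on its dimension, it suffices to treat a smooth point of $A$. Choose coordinates $z$ on a unit polydisc in which $A\subset Z=\{z_1=z_2=z_3=0\}$. For small $\delta>0$ and $i=1,2,3$, put
$$
G_i=\{|z_l|<3/4\text{ for all }l,\ |z_i|>\delta\}.
$$
The complement of $z_i=0$ in the polydisc is Stein. By Lemma \ref{stein}, the torsor is realized near $\overline G_i$ by a deformation $F_{i,t}$. We obtain a cocycle $(\Phi_{ij},w_{ij})$ with $F_i\circ\Phi_{ij}=F_j$.

We first find holomorphic families of maps $\chi_i$ on slightly smaller sets, equal to the identity at $t=0$, such that $\Phi_{ij}\circ\chi_j=\chi_i$. The \v Cech complex of $\cO$ for the cover $\{G_i\}$ splits according to the set $I\subset\{1,2,3\}$ of variables with negative Laurent exponents. The summand for $I$ is acyclic, except in degree $0$ when $I=\emptyset$ and in degree $2$ when $|I|=3$. So in degree one there is a contracting homotopy made of Laurent projections. By the Cauchy estimates, its norm is at most $C\sigma^{-3}$ when the domains are shrunk by $\sigma$.

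Write $\Phi_{ij}=\id+c_{ij}$ with $|c_{ij}|\le\epsilon$. The nonlinear cocycle identity shows that the \v Cech coboundary of $c$ is $O(\epsilon^2/\sigma)$. The homotopy gives $b_i=O(\epsilon\sigma^{-3})$ with $c_{ij}=b_i-b_j+O(\epsilon^2\sigma^{-4})$. The new cocycle $(\id+b_i)^{-1}\circ\Phi_{ij}\circ(\id+b_j)$ is within $C\epsilon^2\sigma^{-7}$ of the identity, on domains shrunk by a fixed multiple of $\sigma$. Iterate, halving $\sigma$ at each step. For small $t$ the initial $\epsilon$ is small, and the process converges uniformly. This gives the maps $\chi_i$.

The maps $F_i\circ\chi_i$ agree on overlaps, and so do the forms $\chi_i^*\Omega$. By the Hartogs theorem, they extend from the shell $\bigcup G_i$, slightly shrunk, to the polydisc that it surrounds. By Moser's argument, we may compose all $\chi_i$ with a common map so that the extended form is $\Omega$. The extended map is then a deformation $F_t$ on the polydisc $P$ of radius $1/2$, and the $\chi_i$ are symplectic. Local primitives of $\chi_i^*\alpha-\alpha$ compatible with the $w_{ij}$ are unique up to a common function of $t$. The shell is simply connected, so they can be chosen globally. Thus our torsor is isomorphic to $\cP(F_t)$ on the shell in $P$.

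Repeat the construction with a smaller $\delta$. The new deformation is isomorphic to $F_t$ on the first shell, and hence on $P$, by Lemma \ref{dict} and the Hartogs theorem. So the isomorphism with $\cP(F_t)$ extends to the larger shell, uniquely by the identity theorem. Letting $\delta\to0$, we extend it to $P\setminus Z$. It extends across the regular points of $F$ in $Z$ by the Hartogs theorem once more.
\end{proof}

\end{document}
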